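\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\mathscr L}
\newcommand{\G}{\mathscr G}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp strong unique continuation, etc.]{Sharp strong unique continuation for the fractional heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35A02, 35B60, 35R11}

\begin{abstract}
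We study strong unique continuation for $\p_tu+(-\Delta)^su=V(x,t)u$. When $V$ is bounded and $1/4\le s<1$, a local solution that vanishes to infinite order along a segment $\{0\}\times I$ vanishes in $\Rn\times I$. For every $s<1/4$ this is false for some smooth complex potential. The \emph{space-like} property, in which the zero is a single point of space-time, fails for every $s\in(0,1)$ for some real $V\in C_0^\infty$. For global solutions it holds if $V$ is analytic in time and $s\ge1/4$, and for all $s$ if $V$ is real and independent of time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the statement of the main results}

Strong unique continuation asks whether a nontrivial solution of an equation can have a zero of infinite order. For the Laplacian with a bounded potential it cannot. For $\p_tu-\Delta u=Vu$ the question has two versions, and both are well understood. A solution that vanishes to infinite order in $x$ along a segment $\{0\}\times I$ vanishes at all times $t\in I$, see \cite{Ve}. A solution that vanishes to infinite order at one point $(0,t_0)$ vanishes at time $t_0$, see \cite{Lin, Po, EF, EFV}. The second statement is the \emph{space-like} property.

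Much of this theory has been carried over to nonlocal operators, mostly through the extension method of \cite{CS}. For $(-\Delta)^s$ we refer to \cite{FF, Ru, GRSU} and to the recent work \cite{Pr2}, which covers potentials in $L^{n/2s}_{loc}$ for all $s$. For $(\p_t-\Delta)^s$, Banerjee and Garofalo \cite{BG} treated global solutions, and Arya, Banerjee, Danielli and Garofalo \cite{ABDG} proved the space-like property for local solutions. These works leave aside the most common nonlocal parabolic model, the one that governs stable processes:
\begin{equation}\label{e0}
\p_tu+(-\Delta)^su=V(x,t)\,u,\qquad 0<s<1.
\end{equation}
Unique continuation from an open set of space-time follows for \eqref{e0} from the antilocality of $(-\Delta)^s$, which goes back to M. Riesz \cite{Ri}. See \cite{Pr1} for a nonlinear version. To our knowledge the strong property has remained open. The extension problem for \eqref{e0} is elliptic with a dynamic boundary condition, so the Gaussian frequency function of \cite{BG, ABDG} is not available.

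In this paper we answer both versions of the question for \eqref{e0}. Throughout, $n\ge1$, $I$ is a bounded open interval, functions are complex valued unless otherwise stated, and equations hold in the sense of distributions. Our main result is the following.

\begin{thrm}[Strong unique continuation]\label{main}
Let $1/4\le s<1$ and $V\in L^\infty(B_1\times I)$. Let $u\in L^2(\Rn\times I)$ solve \eqref{e0} in $B_1\times I$, and assume that for every $N$
\begin{equation}\label{van1}
\int_I\int_{B_r}|u|^2dxdt=O(r^N)\qquad\text{as }r\to0.
\end{equation}
Then $u\equiv0$ in $\Rn\times I$.
\end{thrm}

No regularity is required of $V$, and nothing beyond square integrability is required of $u$ outside $B_1$. A restriction $s\ge1/4$ also occurs in the elliptic papers \cite{Ru, GRSU}, where by \cite{Pr2} it is only technical. In Theorem \ref{main} it cannot be removed.

\begin{thrm}[Sharpness of the exponent $1/4$]\label{sharp}
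Let $0<s<1/4$ and $4s<\gamma<1$. There exist bounded smooth functions $V$ and $u$ on $\Rn\times(-1,1)$ which satisfy \eqref{e0} there, and such that
\[
0<|u(x,t)|\le Ce^{-c|x|^{-\gamma}},\qquad x\ne0,
\]
with $c>0$. They are analytic in $t$ with values in $L^\infty(\Rn)$ and $L^2(\Rn)$ respectively.
\end{thrm}

We turn to the space-like property. We say that $u$ vanishes to infinite order at $(0,0)$ if for every $N$
\begin{equation}\label{van2}
\int_{-r}^0\int_{B_r}|u|^2dxdt=O(r^N)\qquad\text{as }r\to0.
\end{equation}
The analogue for \eqref{e0} of the theorems in \cite{Po, EF, BG, ABDG} turns out to be false for every $s$, even for global solutions.

\begin{thrm}[Failure of the space-like property]\label{fail}
Let $0<s<1$. There exist a real $V\in C_0^\infty(\R^{n+1})$ and a real, smooth, bounded, square integrable solution $u$ of \eqref{e0} in $\Rn\times(-1,1)$ such that all space-time derivatives of $u$ vanish at $(0,0)$, but $u(\cdot,0)\not\equiv0$.
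\end{thrm}

Our last theorem gives unique continuation from sets of positive measure, in the form proved for $(\p_t-\Delta)^s$ with differentiable potentials in \cite{BG2}. It also shows that analyticity in time restores the space-like property.

\begin{thrm}\label{cons}
\begin{itemize}
\item[(i)] Theorem \ref{main} remains true if \eqref{van1} is replaced by the assumption that $u=0$ on $E\times I$, where $E\subset B_1$ has positive measure.
\item[(ii)] Let $1/4\le s<1$, and let $u$ solve \eqref{e0} in $B_1\times(-1,0)$. Assume that $t\mapsto V(\cdot,t)\in L^\infty(B_1)$ and $t\mapsto u(\cdot,t)\in L^2(\Rn)$ are analytic at $t=0$. If \eqref{van2} holds, then $u(\cdot,0)\equiv0$ in $\Rn$.
\item[(iii)] Let $0<s<1$, let $\Omega\supset B_1$ be open, and let $V\in L^\infty(\Omega)$ be real. Let $P$ be the self-adjoint realisation of $(-\Delta)^s-V$ in $L^2(\Omega)$ with zero exterior condition. If $u(\cdot,t)=e^{-(t+1)P}u_*$ satisfies \eqref{van2}, then $u_*=0$.
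\end{itemize}
\end{thrm}

In (ii) the analyticity of $u$ is automatic when the equation and the hypothesis on $V$ hold in all of $\Rn$, see \cite{Ko}. By Theorem \ref{sharp} the range of $s$ in (ii) is optimal. Part (iii) is a nonlocal counterpart of the theorem of Lin \cite{Lin}.

Let us describe our approach. We do not use the extension problem. We diagonalise $(-\Delta)^s$ by spherical harmonics and the Mellin transform, and we work modulo Taylor polynomials. This device goes back to Jerison and Kenig \cite{JK}. Carleman estimates for Riesz potentials were applied to the elliptic fractional equation in \cite{Se, Pr2}. On suitably chosen lines the Mellin symbol has sign properties which give Carleman estimates for $\p_t+(-\Delta)^s$ (Proposition \ref{carl}).

Because of the cutoff in time we do not use these estimates to show directly that $u=0$. We use them to improve \eqref{van1} to a quantitative rate. The proof is then closed by quasi-analyticity: a function which vanishes to infinite order together with its fractional Laplacian cannot vanish as fast as $e^{-c/|x|}$. This principle belongs to the circle of ideas in \cite{Ri, HJ}. To reach $s=1/4$ we need one more fact, Lemma \ref{gap}. It says that nonlocality keeps such a function away from the characteristic set of the conjugated operator.

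The paper is organised as follows. Section \ref{s:n} contains the notation and some auxiliary results. Theorem \ref{main} is proved in Section \ref{s:main}, the two counterexamples are built in Section \ref{s:ex}, and Theorem \ref{cons} is proved in Section \ref{s:cons}.

We note in closing that the potential in Theorem \ref{sharp} is complex. We do not decide whether it can be taken real.

\section{Notations and Preliminaries}\label{s:n}

We write $\alpha=2s$, $A=(-\Delta)^s$, with symbol $|\xi|^\alpha$, and $\La=\p_t+A$. Off the support of $v$ one has
\begin{equation}\label{ker}
Av(x)=-c_{n,s}\int v(y)|x-y|^{-n-\alpha}dy,\qquad c_{n,s}>0.
\end{equation}
We let $\N=\{0,1,\dots\}$ and denote $L^2$ norms by $\|\cdot\|$. Functions are extended by zero outside their domain, and $\mathbf 1_E$ is the indicator of $E$. For $\tau\in\R$ we set
\[
\|v\|_\tau^2=\int_{\Rn}|v|^2|x|^{-2\tau-n}dx,\qquad \tn{u}_\tau^2=\int\|u(\cdot,t)\|_\tau^2\,dt.
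\]
We call $v$, respectively $u$, \emph{flat} if $\|\mathbf 1_{B_1}v\|_\tau$, respectively $\tn{\mathbf 1_{B_1}u}_\tau$, is finite for every $\tau$. Thus \eqref{van1} says that $u$ is flat. A flat function in $L^2$ has finite norm for all $\tau\ge-n/2$.

The letter $Y$ runs through an orthonormal basis of real spherical harmonics, and $k$ denotes the degree of $Y$ (when $n=1$, $k=0,1$). We put
\[
v_Y(r)=\int_{\mathbb S^{n-1}}v(r\omega)Y(\omega)d\omega,\qquad \tilde v_Y(z)=\int_0^\infty v_Y(r)r^{-z-1}dr,\qquad \int_{(\tau)}g=\frac1{2\pi}\int_\R g(\tau+i\lambda)d\lambda.
\]
By Plancherel's theorem, $\|v\|_\tau^2=\sum_Y\int_{(\tau)}|\tilde v_Y|^2$. The formula for the Fourier transform of $|x|^{-n-z}Y(x/|x|)$ in \cite[Ch. IV, Theorem 4.1]{SW} and analytic continuation give, for $v\in C_0^\infty(\Rn)$ and $-n<\Re z<0$,
\begin{equation}\label{symb}
\widetilde{(Av)}_Y(z-\alpha)=m_k(z)\tilde v_Y(z),\qquad m_k(z)=4^s\frac{\Gamma(\frac{k-z}2+s)\,\Gamma(\frac{k+n+z}2)}{\Gamma(\frac{k-z}2)\,\Gamma(\frac{k+n+z}2-s)}.
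\end{equation}

\begin{lemma}\label{mellin}
Let $v\in H^\alpha(\Rn)$ be flat and compactly supported, and let $\tau>0$, $\tau\notin\N$. Let $p$ be a polynomial of degree less than $\tau$ such that $G=Av-p$ has $\|G\|_\tau<\infty$. Then
\begin{equation}\label{mel}
\tilde G_Y(z)=m_k(z+\alpha)\tilde v_Y(z+\alpha)
\end{equation}
a.e. on $\Re z=\tau$. If $[\tau-\alpha,\tau]$ does not meet $k+2\N$, then \eqref{mel} also holds on $\Re z=\tau-\alpha$.
\end{lemma}

\begin{proof}
The function $\tilde v_Y$ is entire, and $Av=O(|x|^{-n-\alpha})$ at infinity. By mollification, \eqref{symb} holds for $v$ when $-n<\Re z<-n/2$. Write $p_Y=\sum c_jr^j$, where $j\in k+2\N$ and $j<\tau$. The transform of $(Av-\mathbf 1_{B_1}p)_Y$ is holomorphic in $-n-\alpha<\Re z<\tau$ and has $L^2$ boundary values on $\Re z=\tau$. By analytic continuation it equals
\[
m_k(z+\alpha)\tilde v_Y(z+\alpha)-\sum_j\frac{c_j}{j-z}.
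\]
Since the transform of $-\mathbf 1_{\{r>1\}}r^j$ is $1/(j-z)$ for $\Re z>j$, both assertions follow.
\end{proof}

The next lemma is where nonlocality enters.

\begin{lemma}\label{zeros}
Let $v\in L^2(\Rn)$ be flat, and suppose that $Av$ agrees in $B_1$ with a flat function. Then
\begin{equation}\label{Z}
\tilde v_Y(k+\alpha+2l)=0\qquad\text{for all $Y$ and all } l\in\N.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_\ve$ be a standard mollifier and $\beta$ a multi-index. By the flatness of $Av$ we have $\int v\,A\p^\beta\varphi_\ve\to0$ as $\ve\to0$. By scaling and \eqref{ker}, the functions $A\p^\beta\varphi_\ve$ are bounded by $C|y|^{-n-\alpha-|\beta|}$ and converge pointwise to $-c_{n,s}\p^\beta|y|^{-n-\alpha}$ for $y\neq0$. Hence $\int v\,\p^\beta|y|^{-n-\alpha}dy=0$. Regarding $Y$ as a homogeneous harmonic polynomial, we have
\[
\Delta|y|^{-b}=b(b+2-n)|y|^{-b-2},\qquad Y(\p)|y|^{-b}=(-1)^kb(b+2)\cdots(b+2k-2)|y|^{-b-k}Y(y/|y|).
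\]
So $Y(\p)\Delta^l|y|^{-n-\alpha}$ is a nonzero multiple of $|y|^{-n-k-\alpha-2l}Y(y/|y|)$, and \eqref{Z} follows.
\end{proof}

\begin{lemma}[Quasi-analyticity]\label{qa}
Let $v\in L^2(\Rn)$ be flat and satisfy \eqref{Z}. If $\|v\|_\tau\le(C\tau)^\tau$ along a sequence $\tau\to\infty$, then $v=0$.
\end{lemma}

\begin{proof}
Fix $Y$ and let $g(\xi)=|\xi|^{k+\alpha-1}v_Y(1/|\xi|)$, $\xi\in\R$. Since $g$ is even, \eqref{Z} shows that all its moments vanish. By Cauchy-Schwarz,
\[
M_j:=\int|\xi|^j|g|\,d\xi\le C(\|v\|_0+\|v\|_\tau)\qquad\text{if }\tau\ge j+k+\alpha+1.
\]
Thus $M_j\le(Cj)^j$ for infinitely many $j$. If $g\ne0$, normalise $M_0=1$. Then $M_j^{1/j}$ is nondecreasing, and therefore $\sum M_j^{-1/j}=\infty$. Now $|\hat g^{(j)}|\le M_j$ and $\hat g^{(j)}(0)=0$ for all $j$. By the Denjoy-Carleman theorem \cite[Theorem 1.3.8]{Ho} these facts force $\hat g=0$, a contradiction.
\end{proof}

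From now on $\eta\in C_0^\infty(B_1)$ is a fixed radial function with $0\le\eta\le1$ and $\eta=1$ in $B_{3/4}$.

\begin{lemma}[Localisation]\label{loc}
Let $u\in L^2(\Rn\times I)$ satisfy $\La u=f$ in $B_1\times I$, with $f\in L^2(B_1\times I)$, and let $J\Subset I$. Put $g=[A,\eta]u$, so that $\La(\eta u)=\eta f+g$ in $\Rn\times I$. Then
\[
\|\mathbf 1_Jg\|\le C(\|u\|+\|f\|).
\]
Moreover $g(\cdot,t)$ extends holomorphically to a fixed complex ball $\{|x|<2r_0\}$, where it is bounded by $C\|u(\cdot,t)\|$. If $\tau\ge1$, $\operatorname{dist}(\tau,\Z)\ge d>0$, and $g_\tau(\cdot,t)$ is the Taylor polynomial of $g(\cdot,t)$ of degree less than $\tau$, then
\begin{equation}\label{rem}
\tn{\mathbf 1_J(g-g_\tau)}_\tau\le C^\tau(\|u\|+\|f\|),\qquad C=C(n,s,I,J,d).
\end{equation}
\end{lemma}

\begin{proof}
For any $\zeta\in C_0^\infty(B_1)$ the commutator $[A,\zeta]$ has, up to a constant, the Fourier kernel $(|\xi|^\alpha-|\xi'|^\alpha)\hat\zeta(\xi-\xi')$. Since $\alpha-1\le s$, Schur's test shows that it maps $L^2$ to $H^{-s}$ and $H^s$ to $L^2$. By the first property, $\La(\chi\zeta u)\in L^2(\R;H^{-s})$ for $\chi\in C_0^\infty(I)$. Plancherel's theorem in $(x,t)$ then gives $\chi\zeta u\in L^2(\R;H^s)$, with the corresponding bound. Take $\zeta=1$ near $\operatorname{supp}\eta$. Then $g=[A,\eta](\zeta u)-\eta A((1-\zeta)u)$, and the $L^2$ bound follows from the second property and \eqref{ker}.

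In $B_{3/4}$ we have $g=-A((1-\eta)u)$, so \eqref{ker} gives the holomorphic extension. By the Cauchy estimates,
\[
|g-g_\tau|\le C(|x|/r_0)^{\lceil\tau\rceil}\|u(\cdot,t)\|\ \text{ in }B_{r_0},\qquad |g_\tau|\le C(|x|/r_0)^{\lfloor\tau\rfloor}\|u(\cdot,t)\|\ \text{ outside }B_{r_0}.
\]
Together with the $L^2$ bound, these give \eqref{rem}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

We begin with the sign properties of the symbol. When $s\ge1/2$ we fix $\delta_0$ such that
\begin{equation}\label{d0}
0<\delta_0<\min\{1/2,\,2-\alpha\},\qquad \sin^2(\pi\delta_0/2)\le\tfrac12\sin^2\pi s.
\end{equation}

\begin{lemma}\label{sym}
Let $\Re z=\tau\ge2$. The following hold with $c>0$ independent of $k$ and $z$.
\begin{itemize}
\item[(i)] If $s<1/2$ and $\tau\in\frac12-s+\Z$, then $\Re m_k(z+\alpha)\ge c\,\tau^s(1+|z+\alpha-k|)^s$.
\item[(ii)] Let $s\ge1/2$, fix $0<\delta\le\delta_0$, and let $\tau+\delta\in k+2\Z$. If $k>\tau+\delta$, then $\Re m_k(z+\alpha)\ge c$. If $k\le\tau+\delta$, then $|m_k(z+\alpha)|^2-|m_k(z)|^2\ge c$.
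\end{itemize}
\end{lemma}

\begin{proof}
Let $h(\zeta)=\Gamma(\zeta+s)/\Gamma(\zeta)$, $w=(k-z)/2$ and $W=(k+n+z)/2$. Then
\[
m_k(z)=4^sh(w)h(W-s),\qquad m_k(z+\alpha)=4^sh(w-s)h(W).
\]
In all cases $\Re w$ and $\Re w-s$ stay at a fixed distance from $\Z$. Stirling's formula and the reflection formula therefore give
\begin{equation}\label{size}
|m_k(z+\alpha)|\ge c\,(1+|z+\alpha-k|)^s|z|^s.
\end{equation}
For $\Im\zeta>0$, Gauss' product formula yields
\begin{equation}\label{arg}
\arg h(\zeta)=\sum_{j\ge0}\big(\arg(\zeta+j)-\arg(\zeta+j+s)\big)\in(0,\arg\zeta).
\end{equation}
Since also $h(\zeta)\sim\zeta^s$ at infinity, there is $\vartheta<\pi/2$ such that $|\arg h|\le\vartheta$ on $\{\Re\zeta\ge1-s\}$. As $\Im w=-\Im W$, the arguments of $h(w-s)$ and $h(W)$ have opposite signs. Hence
\begin{equation}\label{arg2}
|\arg m_k(z+\alpha)|\le\max\{\vartheta,|\arg h(w-s)|\}.
\end{equation}
In the first case of (ii) we have $\Re w\ge1$, so the claim follows from \eqref{size} and \eqref{arg2}.

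To prove (i), let $\zeta=w-s$ and $y=\Im\zeta$. By symmetry and continuity we may assume $y>0$. The sum in \eqref{arg} is at most the same sum over all $j\in\Z$. The latter lies in $(0,\pi)$ and is an argument of $\sin\pi\zeta/\sin\pi(\zeta+s)$. Our choice of $\tau$ means that $2\Re\zeta+s\in\frac12+\Z$, and so
\[
2\sin\pi\zeta\;\overline{\sin\pi(\zeta+s)}=\cos\pi s\cosh2\pi y+i\sin\pi s\sinh2\pi y.
\]
Thus $0<\arg h(\zeta)\le\pi s<\pi/2$, and (i) follows from \eqref{size} and \eqref{arg2}.

For the second case of (ii), let $R(\zeta)=\Gamma(\zeta)^2/(\Gamma(\zeta+s)\Gamma(\zeta-s))$. Then
\begin{equation}\label{R}
\frac{m_k(z)}{m_k(z+\alpha)}=\frac{R(W)}{R(w)},\qquad R(\zeta)R(1-\zeta)=1-\frac{\sin^2\pi s}{\sin^2\pi\zeta}.
\end{equation}
The second identity gives $|R(\frac12+iy)|^2=1-\sin^2\pi s/\cosh^2\pi y<1$. Also $R$ is holomorphic in $\Re\zeta>0$ and tends to $1$ at infinity. So $R$ maps $\{\Re\zeta>1/2\}$ into the unit disc, and the Schwarz-Pick lemma in the variable $(\zeta-1)/\zeta$ gives
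\[
1-|R(W)|^2\ge c\,\frac{2\Re W-1}{|W|^2}\ge\frac{c\,\tau}{|z|^2},
\]
where we used $k\le\tau+1$. Next, $\Re w\in\frac\delta2-\N$. Hence $|R(1-w)|\le1$, and by \eqref{d0}
\[
\Re\sin^2\pi w=\tfrac12\big(1-\cos\pi\delta\cosh(2\pi\Im w)\big)\le\tfrac12\sin^2\pi s.
\]
This says that $|\sin^2\pi w-\sin^2\pi s|\ge|\sin^2\pi w|$, so $|R(w)|\ge1$ by \eqref{R}. Using \eqref{size} and $2s\ge1$ we conclude that
\[
|m_k(z+\alpha)|^2-|m_k(z)|^2\ge c\,(1+|\Im z|)\,|z|\,\frac{\tau}{|z|^2}\ge c.\qedhere
\]
\end{proof}

\begin{prop}[Carleman estimates]\label{carl}
Let $\phi\in L^2(\R^{n+1})$ be flat and compactly supported, with $\La\phi\in L^2(\R^{n+1})$. Let $\tau\ge2$ and $F=\La\phi-p$, where $p$ is a polynomial in $x$ of degree less than $\tau$ with coefficients in $L^2(\R)$. The following hold with $C$ independent of $\tau$, $\phi$ and $p$.
\begin{itemize}
\item[(i)] If $s<1/2$ and $\tau\in\frac12-s+\Z$, then
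\begin{equation}\label{c1}
\tau^s\sum_Y\int_\R\int_{(\tau+\alpha)}(1+|z-k|)^s|\tilde\phi_Y(z,t)|^2\,dt\le C\tn F_\tau\tn\phi_{\tau+\alpha}.
\end{equation}
\item[(ii)] Let $s\ge1/2$ and fix $0<\delta\le\delta_0$. Suppose that $\phi$ is even in $x$ and $\tau+\delta$ is an even integer, or that $\phi$ is odd in $x$ and $\tau+\delta$ is an odd integer. Then
\begin{equation}\label{c2}
\tn\phi_{\tau+\alpha}\le C\tn F_\tau.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Assume $\tn F_\tau<\infty$. After mollifying in $t$ we may suppose that $\phi$ is smooth in $t$ and that $\p_t\phi$ is flat. The general case then follows from Fatou's lemma. For a.e. $t$, Lemma \ref{mellin} applies to $\phi(\cdot,t)$ and $G=F-\p_t\phi$. Fix $Y$ and drop it from the notation. On $\Re z=\tau$ we have
\begin{equation}\label{diff}
\tilde F(z)=\tilde\phi_t(z)+m_k(z+\alpha)\tilde\phi(z+\alpha).
\end{equation}
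Below, $\iint$ stands for $\int_\R\int_{(\tau)}\cdots\,dt$. By Plancherel's theorem,
\[
\Re\iint\tilde\phi_t(z)\overline{\tilde\phi(z+\alpha)}=\Re\int_\R\int_0^\infty\phi_t\bar\phi\,r^{-2\tau-\alpha-1}drdt=0.
\]
Consequently,
\begin{equation}\label{acc}
\iint\Re m_k(z+\alpha)\,|\tilde\phi(z+\alpha)|^2\le\iint|\tilde F(z)|\,|\tilde\phi(z+\alpha)|.
\end{equation}
Summing over $Y$ and using Lemma \ref{sym}(i), we obtain \eqref{c1}.

In (ii) only degrees $k\in\tau+\delta+2\Z$ occur in $\phi$, and it suffices to show that $\iint|\tilde\phi(z+\alpha)|^2\le C\iint|\tilde F|^2$ for each such $Y$. If $k>\tau+\delta$ this follows from \eqref{acc} and Lemma \ref{sym}(ii). Let $k\le\tau+\delta$. Since $\delta+\alpha<2$, the interval $[\tau-\alpha,\tau]$ does not meet $k+2\N$. We split $r^{-2\tau}=r^{-(\tau-\alpha)}r^{-(\tau+\alpha)}$, use \eqref{mel} on the line $\Re z=\tau-\alpha$, and integrate by parts in $t$:
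\begin{align*}
\iint\tilde G(z)\overline{\tilde\phi_t(z)}&=\int_\R\int_0^\infty G\,\overline{\phi_t}\,r^{-2\tau-1}drdt=\iint m_k(z)\tilde\phi(z)\overline{\tilde\phi_t(z+\alpha)}\\
&=-\iint m_k(z)\tilde\phi_t(z)\overline{\tilde\phi(z+\alpha)}.
\end{align*}
Twice the modulus of the last integral is at most $\iint|\tilde\phi_t(z)|^2+\iint|m_k(z)\tilde\phi(z+\alpha)|^2$. Squaring \eqref{diff} we thus find
\[
\iint|\tilde F|^2\ge\iint\big(|m_k(z+\alpha)|^2-|m_k(z)|^2\big)|\tilde\phi(z+\alpha)|^2,
\]
and Lemma \ref{sym}(ii) completes the proof.
\end{proof}

The estimate \eqref{c1} gains $\tau^{2s}$ where $|z-k|$ is comparable to $\tau$, but only $\tau^s$ near the characteristic points $z=k$. The smaller gain would give Theorem \ref{main} only for $s\ge1/3$. The next lemma shows that the zeros \eqref{Z} leave very little mass near these points. For $0<b\le\sigma$ we introduce the seminorm
\[
\mathcal B_{\sigma,b}(v)^2=\sum_Y\int_{(\sigma)}\mathbf 1_{\{|z-k|\le b/20\}}|\tilde v_Y(z)|^2.
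\]

\begin{lemma}\label{gap}
If $v\in L^2(\Rn)$ is flat and satisfies \eqref{Z}, then with an absolute constant $C$
\[
\mathcal B_{\sigma,b}(v)^2\le C\,2^{-b/20}\|v\|_{\sigma-b}\|v\|_{\sigma+b}.
\]
\end{lemma}

\begin{proof}
By Cauchy-Schwarz it suffices to treat $v=v_Y(r)Y(\omega)\neq0$ with $|k-\sigma|\le b/20$. Replacing $v$ with $\mu^{-\sigma}v(\mu\,\cdot)$, $\mu>0$, preserves \eqref{Z} and both sides of the inequality. We may thus assume $\|v\|_{\sigma-b}=\|v\|_{\sigma+b}=:B$. Splitting the integral that defines $\tilde v_Y$ at $r=1$, we get $|\tilde v_Y(z)|\le2Bb^{-1/2}$ for $|\Re z-\sigma|\le b/2$. In particular this holds on the disc $|z-k|\le b/4$.

By \eqref{Z}, $\tilde v_Y$ has at least $b/40-1$ zeros $z_l$ in the disc $|z-k|\le b/20$. On this smaller disc $|z-z_l|\le b/10$, while on the boundary of the larger one $|z-z_l|\ge b/5$. The maximum principle for $\tilde v_Y/\prod(z-z_l)$ gives $|\tilde v_Y|\le4Bb^{-1/2}2^{-b/40}$ on the smaller disc. It remains to square and integrate.
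\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\psi\in C_0^\infty(I)$ let $u_\psi=\int\psi(t)u(\cdot,t)dt$. This function is flat, and so is $Au_\psi=\int(\psi'+\psi V)u\,dt$ in $B_1$. By Lemma \ref{zeros}, $u_\psi$ satisfies \eqref{Z}. Since $\psi$ is arbitrary, so does $u(\cdot,t)$ for a.e. $t$.

Fix an interval $J\Subset I$. From now on constants may depend on $u$, $V$ and $J$. We will prove that
\begin{equation}\label{goal}
\tn{\mathbf 1_Ju}_\tau\le(C\tau)^\tau\qquad\text{along a sequence }\tau\to\infty.
\end{equation}
Lemma \ref{qa} then gives $u_\psi=0$ for all $\psi\in C_0^\infty(J)$, which proves the theorem.

Choose $\theta\in C_0^\infty(I)$ with $0\le\theta\le1$ and $\theta=1$ on $J$. For $K\ge1$ let $\chi=\theta^K$ and $\phi=\chi\eta u$. We use Lemma \ref{loc} with $f=Vu$, and Proposition \ref{carl} with $p=\chi g_\tau$. Then
\begin{equation}\label{F}
F=V\phi+\chi'\eta u+\chi(g-g_\tau),\qquad \tn{\chi(g-g_\tau)}_\tau\le C^\tau,\qquad |\chi'|\le CK\theta^{K-1},
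\end{equation}
with $C$ independent of $K$ and $\tau$. Here we use that all values of $\tau$ below are at a fixed distance from $\Z$.

\medskip
\noindent\emph{Case 1: $1/2\le s<1$.} Let $\delta=\delta_0/2$, let $N$ be a large integer, and put
\[
\tau_0=2N-\delta,\qquad\tau_1=2N+1-2\delta,\qquad K=2N+2.
\]
Denote by $u_0,\phi_0$ and $u_1,\phi_1$ the even and the odd parts in $x$ of $u,\phi$. Let
\[
X=\tn{\phi_0}_{\tau_0+\alpha}+\tn{\phi_1}_{\tau_1+\alpha}<\infty.
\]
For functions supported in $B_1$ the norms increase with $\tau$. Applying \eqref{c2} to $\phi_0$ with $\delta$, and to $\phi_1$ with $2\delta$, we obtain from \eqref{F}
\begin{equation}\label{X}
X\le C\Big(\tn\phi_{\tau_1}+\sum_{i=0,1}\tn{\chi'\eta u_i}_{\tau_i}\Big)+C^N.
\end{equation}
Let $0<\ve<1$. Since $\tau_1+\delta=\tau_0+1\le\tau_0+\alpha$, splitting at $|x|=\ve$ gives
\[
\tn\phi_{\tau_1}\le\ve^\delta X+\ve^{-K}\tn u_0.
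\]
Where $|x|\le\ve\theta(t)/K$ we have $|\chi'|\le C\ve\chi|x|^{-1}\le C\ve\chi|x|^{-\alpha}$. In the rest of $B_1$ we have $|\chi'||x|^{-\tau_i}\le CK(\theta/|x|)^{K-1}\le C(K/\ve)^K$. Hence
\[
\tn{\chi'\eta u_i}_{\tau_i}\le C\ve X+C(K/\ve)^K\tn u_0.
\]
Fixing $\ve$ small, independently of $N$, we deduce from \eqref{X} that $X\le(CK)^K$. Therefore $\tn{\mathbf 1_Ju}_{2N}\le X+C^N\le(CN)^{2N}$, which is \eqref{goal}.

\medskip
\noindent\emph{Case 2: $1/4\le s<1/2$.} For $\sigma>0$ let
\[
a(\sigma)=\tn{\theta^{\sigma/\alpha}u}_\sigma.
\]
We may assume $a(\sigma)^{1/\sigma}\to\infty$, since otherwise \eqref{goal} holds. Terms of size $C^\sigma$ are then $o(a(\sigma))$. The function $\Psi=\log a$ is smooth, and it is convex by H\"older's inequality.

Call $\sigma$ admissible if $\sigma=\tau+\alpha$ with $\tau\in\frac12-s+\Z$ large. For such $\sigma$ take $K=\sigma/\alpha$, so that $K-1=\tau/\alpha$. By \eqref{F},
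\begin{equation}\label{Fa}
\tn F_\tau\le C\sigma a(\tau),\qquad\tn{\phi-\chi u}_\sigma\le C^\sigma=o(a(\sigma)).
\end{equation}
Thus \eqref{c1} gives $\sigma^sa(\sigma)\le C\sigma a(\tau)$, whence $\alpha\Psi'(\tau)\le\Psi(\sigma)-\Psi(\tau)\le\log\sigma$. Since $\Psi'$ is nondecreasing and $\alpha\ge1/2$,
\begin{equation}\label{weak}
\Psi'(x)\le3\log x\qquad\text{for all large }x.
\end{equation}
Let $\ve=1/500$. We claim that there are arbitrarily large admissible $\sigma$ with
\begin{equation}\label{good}
\Psi'((1+\ve)\sigma)-\Psi'((1-\ve)\sigma)\le10\,\ve.
\end{equation}
Otherwise, since admissible numbers are one unit apart, $\Psi'((1+3\ve)x)\ge\Psi'(x)+10\ve$ for all large $x$. This gives $\Psi'(x)\ge\frac{10}3\log x-C$, contradicting \eqref{weak}.

Let $\sigma$ satisfy \eqref{good} and put $b=\ve\sigma$. By convexity, $a(\sigma-b)a(\sigma+b)\le e^{b/50}a(\sigma)^2$. We apply Lemma \ref{gap} to $u(\cdot,t)$, write $\chi^2=\theta^{(\sigma-b)/\alpha}\theta^{(\sigma+b)/\alpha}$, and use Cauchy-Schwarz in $t$:
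\[
\int\chi^2\mathcal B_{\sigma,b}(u(\cdot,t))^2dt\le C\,2^{-b/20}e^{b/50}a(\sigma)^2=o(a(\sigma)^2).
\]
By \eqref{Fa} we also have $\int\mathcal B_{\sigma,b}(\phi(\cdot,t))^2dt=o(a(\sigma)^2)$. So at least half of $\tn\phi_\sigma^2$ comes from the region $|z-k|>\ve\sigma/20$. Now \eqref{c1} and \eqref{Fa} yield the improved inequality $\sigma^\alpha a(\sigma)\le C\sigma a(\tau)$. Hence, for $\tau=\sigma-\alpha$,
\[
\Psi'(\tau)\le\frac{1-\alpha}\alpha\log\sigma+C\le\log\tau+C.
\]
The last inequality holds precisely because $s\ge1/4$. By convexity, $\Psi(\tau)\le\Psi(1)+(\tau-1)\Psi'(\tau)\le\tau\log\tau+C\tau$. This proves \eqref{goal} and the theorem.
\end{proof}

\section{Proof of Theorems \ref{sharp} and \ref{fail}}\label{s:ex}

For the first example we use the Kelvin transform. If $v$ is a Schwartz function, $y=x/|x|^2$ and $u(x)=|x|^{\alpha-n}v(y)$, then $Au(x)=|x|^{-\alpha-n}Av(y)$ for $x\ne0$, see \cite[Proposition A.1]{RS}. So for functions that also depend on time,
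\begin{equation}\label{kel}
\La u(x,t)=|x|^{\alpha-n}\big(\p_tv+|y|^{4s}Av\big)(y,t).
\end{equation}
At frequency one, a solution of $\p_tv+|y|^{4s}Av=0$ behaves like $e^{-t|y|^{4s}}$. This decay is compatible with a compact spectrum exactly when $4s<1$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\nu=4s<\gamma<\gamma'<1$. Choose a Gevrey function $\zeta$ of order $1/\gamma'$, supported in $\{|\xi|\le1/2\}$ and equal to $1$ near $0$. Let $k_0$ and $k_1$ be the convolution kernels of the multipliers $\zeta(\xi)$ and $|\xi+e_1|^\alpha\zeta(\xi)$. Then $|k_i(z)|\le Ce^{-c|z|^{\gamma'}}$ for $z\in\Rn$. Also $\int k_0=1$, and all other moments of $k_0$ vanish.

Let $\jp y=(1+|y|^2)^{1/2}$. Denote by $S^m$ the class of functions $\Phi(y,t)$, smooth in $y\in\Rn$ and holomorphic in $|t|<3$, with $|\p_y^\beta\Phi|\le C_\beta\jp y^{m-|\beta|}$ uniformly in $t$. Let $S^{-\infty}=\bigcap_mS^m$. For $\Phi\in S^\gamma$ put
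\[
\mathcal N_i(\Phi)=e^\Phi\,(k_i*e^{-\Phi})=\int k_i(z)E(y,z)dz,\qquad E(y,z)=e^{\Phi(y)-\Phi(y-z)}.
\]
We claim that, for $\Phi,\Phi^*\in S^\gamma$ with $\Phi-\Phi^*\in S^m$,
\begin{equation}\label{N}
\mathcal N_1(\Phi)\in S^0,\qquad\mathcal N_1(\Phi)-\mathcal N_1(\Phi^*)\in S^{m-1},\qquad\mathcal N_0(\Phi)-1\in S^{-\infty}.
\end{equation}
Integrating $\nabla\Phi$ along a segment gives $|\Phi(y)-\Phi(y-z)|\le C|z|^\gamma$. For $\Theta\in S^m$, Peetre's inequality gives
\begin{equation}\label{pe}
|\p_y^\beta(\Theta(y)-\Theta(y-z))|\le C\jp z^C\jp y^{m-1-|\beta|}.
\end{equation}
By the chain rule we then have, with $C$ depending on $\beta$ and $\mu$,
\[
|\p_y^\beta\p_z^\mu E|\le C\jp z^Ce^{C|z|^\gamma}\jp y^{-|\beta|-(1-\gamma)|\mu|}.
\]
Since $\gamma<\gamma'$, the first assertion in \eqref{N} follows. For the second, differentiate along the segment from $\Phi^*$ to $\Phi$ and use \eqref{pe} with $\Theta=\Phi-\Phi^*$. For the third, expand $E$ about $z=0$ to arbitrary order and use the moments of $k_0$.

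Let $\omega(y)$ be smooth and equal to $|y|^\nu$ for $|y|\ge1$. Define
\[
\Phi_0=\jp y^\gamma,\qquad\Phi_{j+1}=\Phi_0+\int_0^t\omega\,\mathcal N_1(\Phi_j)\,dt'.
\]
By \eqref{N} and induction, $\Phi_j\in S^\gamma$ and $\Phi_{j+1}-\Phi_j\in S^{\nu-j(1-\nu)}$. These orders tend to $-\infty$ because $\nu<1$. The usual asymptotic summation, which uses cutoffs in $y$ only, gives $\Phi$ with $\Phi-\Phi_j\in S^{\nu-j(1-\nu)}$ for all $j$. By \eqref{N},
\begin{equation}\label{eik}
\Phi-\Phi_0\in S^\nu,\qquad\Phi-\Phi_0-\int_0^t\omega\,\mathcal N_1(\Phi)\,dt'\in S^{-\infty}.
\end{equation}
These properties persist if we replace $\Phi$ with $(1-\eta(y/R))\Phi$. The latter functions are bounded in $S^\gamma$ for $R\ge1$, and their gradients are $O(R^{\gamma-1})$. For them $|E-1|\le CR^{\gamma-1}|z|e^{C|z|^\gamma}$. Taking $R$ large, we may thus assume $|\mathcal N_0(\Phi)-1|\le1/2$ everywhere.

Now let
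\[
v=e^{iy_1}(k_0*e^{-\Phi})=e^{iy_1-\Phi}\mathcal N_0(\Phi),\qquad\text{so that}\qquad Av=e^{iy_1-\Phi}\mathcal N_1(\Phi).
\]
This is a Schwartz function of $y$ without zeros, and $|v|\le Ce^{-|y|^\gamma/2}$. For $|t|<2$ consider
\[
Q=\frac{\p_tv+|y|^\nu Av}v=-\p_t\Phi+\frac{\p_t\mathcal N_0(\Phi)+|y|^\nu\mathcal N_1(\Phi)}{\mathcal N_0(\Phi)}.
\]
It is smooth for $y\ne0$ and holomorphic in $t$. By \eqref{N}, \eqref{eik} and the Cauchy estimates in $t$, it is bounded, and it decreases rapidly with all its derivatives as $|y|\to\infty$. Therefore
\[
u(x,t)=|x|^{\alpha-n}v(x/|x|^2,t),\qquad V(x,t)=Q(x/|x|^2,t)
\]
extend smoothly by zero to $x=0$. They satisfy \eqref{e0} by \eqref{kel}. Finally $|u|\le C\jp x^{\alpha-n}$, and this majorant is in $L^2$ because $2\alpha<1\le n$. The remaining assertions follow at once.
\end{proof}

The second example rests on a purely nonlocal effect. A short, weak pulse of the potential far from the origin is felt at the origin instantly. If the pulse has many vanishing moments in time, it leaves almost no trace afterwards. While it lasts, the solution is comparatively large near the origin, and a second small potential can then cancel finitely many Taylor coefficients at $(0,0)$. Prescribing jets by duality is familiar from \cite{DSV}.

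Let $\G_t(x)$ be the kernel of $e^{-tA}$, and let $\mathcal Tg(\cdot,t)=\int_{-\infty}^te^{-(t-t')A}g(\cdot,t')dt'$. If $g\in C_0^\infty(\R^{n+1})$, then $\La\mathcal Tg=g$, and all derivatives of $\mathcal Tg$ are bounded. We write $|\cdot|_q$ for the norm of $C^q_b(\R^{n+1})$, and we call $|\beta|+\alpha j$ the \emph{degree} of $\p_x^\beta\p_t^j$.

For each degree, choose a maximal family of such derivatives whose symbols $(i\xi)^\beta(-|\xi|^\alpha)^j$ are linearly independent. Enumerate all the chosen derivatives as $D_i$, with degrees $d_i$, and put $\ell_i(w)=D_iw(0,0)$. Let $w=\mathcal Tg$ with $g\in C_0^\infty(\{t<0\})$. Since $\p_tw=-Aw$ near $t=0$, every derivative of $w$ of degree $d$ at $(0,0)$ is a linear combination of the $\ell_i(w)$ with $d_i=d$. Moreover
\[
\ell_i(w)=\iint(D_i\G)_{-t}(-y)\,g(y,t)\,dydt.
\]
Homogeneous symbols of different degrees are independent, so these real kernels are linearly independent at each fixed $t<0$. Hence, for any $N'$ and any open interval $J\subset(-\infty,0)$, there are real functions $F_i$ with
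\begin{equation}\label{dual}
F_i\in C_0^\infty(\Rn\times J),\qquad\ell_{i'}(\mathcal TF_i)=\delta_{ii'}\qquad(d_i,d_{i'}<N').
\end{equation}

Fix a closed ball $B\not\ni0$. We say that a pair of real functions $(u,V)$ has \emph{order} $N$ if:
\begin{itemize}
\item $u=\mathcal Tg$, with $g,V\in C_0^\infty(\{t<0\})$ and $g=Vu$ for $t>-1$;
\item $u(\cdot,0)>1$ on $B$;
\item $\ell_i(u)=0$ whenever $d_i<N$.
\end{itemize}

\begin{lemma}\label{step}
Let $q\in\N$, and let $(u,V)$ have order $N=4q+9$. For every $N'>N$ and $\ve>0$ there is a pair $(u',V')$ of order $N'$ such that $|u'-u|_q+|V'-V|_q<\ve$, and $V'-V$ is supported in $(B\cup B_1)\times(-1,0)$.
\end{lemma}

\begin{proof}
Let $\rho>0$ be small and $\lambda=\rho^\alpha$. All implicit constants are independent of $\rho$. Fix a nonzero $\varphi\ge0$ in $C_0^\infty(\operatorname{int}B)$, a nonzero real $\chi\in C_0^\infty(-2,-1)$, and an integer $M\ge N/\alpha$. Put
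\[
g_1=\lambda^{q+1}\chi^{(M)}(t/\lambda)\varphi(x),\qquad w_1=\mathcal Tg_1.
\]
Repeated use of the identity $\mathcal T\p_tg=g-A\mathcal Tg$ gives
\[
w_1=\sum_{j=0}^{M-1}\lambda^{q+2+j}\chi^{(M-1-j)}(t/\lambda)(-A)^j\varphi+\lambda^{q+1+M}(-A)^M\mathcal T\big(\chi(\cdot/\lambda)\varphi\big).
\]
We draw three consequences. First, $|g_1|_q+|w_1|_q=O(\lambda)$. Second, only the last term is present for $t>-\lambda$, and there $\p_t$ acts as $-A$. So $\ell_i(w_1)=O(\lambda^M)=O(\rho^N)$ for each $i$. Third, since $\varphi=0$ near the origin, in the variables $(X,T)=(x/\rho,t/\lambda)$ we have
\begin{equation}\label{flash}
\lambda^{-q-3}w_1\longrightarrow-A\varphi(0)\,\chi^{(M-2)}(T)\qquad\text{in }C^\infty_{loc}\text{ as }\rho\to0.
\end{equation}
By \eqref{ker}, $A\varphi(0)\ne0$.

Choose $J\subset(-2,-1)$ on whose closure $\chi^{(M-2)}\ne0$, and take $F_i$ as in \eqref{dual}. Define
\[
g_2=-\sum_{d_i<N'}\ell_i(u+w_1)\,\rho^{d_i-\alpha}F_i(x/\rho,t/\lambda),\qquad w_2=\mathcal Tg_2,\qquad u'=u+w_1+w_2.
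\]
By scaling, $\ell_i(u')=0$ for $d_i<N'$. Considering separately $d_i<N$ and $d_i\ge N$, we see that $\ell_i(u+w_1)\rho^{d_i}=O(\rho^N)$. So in the variables $(X,T)$ the functions $\lambda g_2$ and $w_2$ are $O(\rho^N)$ with all their derivatives. By Taylor's formula the same is true of $u$ on compact sets of $(X,T)$. Since $N>\alpha(q+3)$, the limit \eqref{flash} also holds with $u'$ in place of $w_1$.

Hence $u'\ne0$ on $\operatorname{supp}g_2$ for small $\rho$, and $g_2/u'=O(\rho^N\lambda^{-q-4})$ with all its derivatives in $(X,T)$. Each derivative in $(x,t)$ costs at most $\rho^{-2}$, so
\[
|g_2/u'|_q+|w_2|_q=O(\rho^{N-4q-8})=O(\rho).
\]
In particular $|u'-u|_q\to0$. For small $\rho$ we thus have $u'>1$ on $B\times[-2\lambda,0]$, and so $|g_1/u'|_q=O(\lambda)$. Set $V'=V+(g_1+g_2)/u'$. For small $\rho$ we have $V=0$ when $t\ge-2\lambda$, whereas $u'=u$ when $t\le-2\lambda$. Therefore $V'u'=g+g_1+g_2$ for $t>-1$, and $(u',V')$ has the required properties.
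\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Pick $i$ with $d_i\ge9$, and take $F_i$ from \eqref{dual} with $N'>d_i$ and $J=(-2,-1)$. Since $\ell_i(\mathcal TF_i)=1$, the function $\mathcal TF_i(\cdot,0)$ is not zero. So a multiple $u_0$ of $\mathcal TF_i$ satisfies $u_0(\cdot,0)>1$ on some closed ball $B\not\ni0$, and $(u_0,0)$ has order $9$.

Lemma \ref{step} gives pairs $(u_q,V_q)$ of order $4q+9$ with $|u_{q+1}-u_q|_q+|V_{q+1}-V_q|_q<2^{-q}$. They converge in every $C_b^q$ to real smooth functions $u$ and $V$, and $V$ has compact support. The equation \eqref{e0} holds for $t>-1$, all derivatives of $u$ vanish at $(0,0)$, and $u(\cdot,0)\ge1$ on $B$. Finally, $u=u_0+\mathcal T(Vu)\in L^\infty(\R;L^2(\Rn))$.
\end{proof}

\section{Proof of Theorem \ref{cons}}\label{s:cons}

Fix an irrational $\kappa\in(0,s/2)$. The next lemma holds for all $s\in(0,1)$.

\begin{lemma}\label{exp}
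Let $u$, $f$, $J$ be as in Lemma \ref{loc}, and let $\tau\in-\frac n2+\kappa\N$. Suppose that $D=\tn f_\tau+\tn u_\tau+\|u\|<\infty$. Then there is a polynomial $p$ in $x$ of degree less than $\tau+\kappa$, with coefficients in $L^2(J)$, such that
\[
\tn{\mathbf 1_{B_1\times J}(u-p)}_{\tau+\kappa}\le C_\tau D.
\]
If $\tau+\kappa<0$, it is understood that $p=0$.
\end{lemma}

\begin{proof}
The standard bound $|\p_x^\beta\G_t(x)|\le C(t^{1/\alpha}+|x|)^{-n-|\beta|}$ and $\kappa<\alpha$ give
\begin{equation}\label{kb}
\int_0^{|I|}|\p_x^\beta\G_t(x)|\,dt\le C|x|^{\kappa-n-|\beta|}.
\end{equation}
Take $\chi\in C_0^\infty(I)$ equal to $1$ on $J$. With $g$ as in Lemma \ref{loc},
\[
\chi\eta u=\mathcal Tf_1+\mathcal T(\chi g),\qquad f_1=\eta(\chi f+\chi'u).
\]
Split $g$ by the cutoff $\eta(x/r_0)$. Let derivatives fall on $g$ in the inner part and on the kernel in the outer part. By Lemma \ref{loc} and \eqref{kb}, $\mathcal T(\chi g)$ is then a smooth function of $x\in B_{r_0/2}$ with values in $L^2(I)$, and its derivatives are $O(D)$. Taylor's formula takes care of this term.

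For $\mathcal Tf_1$, assume first $\tau+\kappa>0$ and let $d=\lfloor\tau+\kappa\rfloor$. Subtract from $\G_t(x-y)$ its Taylor polynomial in $x$ of degree $d$. By \eqref{kb} this changes $\mathcal Tf_1$ by a polynomial whose coefficients are $O(D)$ in $L^2(I)$. The $L^1$ norm in $t$ of the remaining kernel is at most $C\mathcal K(x,y)$, where
\[
\mathcal K(x,y)=\begin{cases}|x|^{d+1}|y|^{\kappa-n-d-1},&|y|\ge2|x|,\\ |x-y|^{\kappa-n}+|x|^d|y|^{\kappa-n-d},&|y|<2|x|.\end{cases}
\]
If $\tau+\kappa<0$ we subtract nothing and take $\mathcal K=|x-y|^{\kappa-n}$. In both cases $\mathcal K$ is rotation invariant and homogeneous of degree $\kappa-n$, and $\int\mathcal K(e_1,y)|y|^\tau dy<\infty$ because $\tau+\kappa\notin\Z$. By Schur's test $\mathcal K$ is bounded from $\|\cdot\|_\tau$ to $\|\cdot\|_{\tau+\kappa}$. We conclude by Minkowski's inequality in $t$, the estimate in $B_1\setminus B_{r_0/2}$ being trivial.
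\end{proof}

Let $v\in L^2(\Rn)$ be flat, with $Av=f$ in $B_1$. When Lemma \ref{exp} is applied to $v$, regarded as constant in time, the polynomial must vanish. Thus
\begin{equation}\label{ell}
\|v\|_{\tau+\kappa}\le C_\tau\big(\|\mathbf 1_{B_1}f\|_\tau+\|v\|_\tau+\|v\|\big),\qquad\tau\in-\tfrac n2+\kappa\N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{cons}]
(i) After a translation and a rescaling, $0$ is a density point of $E$. Suppose that $\tn{\mathbf 1_Ju}_\tau<\infty$ for all $J\Subset I$, as is true for $\tau=-n/2$. Lemma \ref{exp}, applied on a subinterval, gives $p$ with $\|\mathbf 1_Ep(\cdot,t)\|_{\tau+\kappa}<\infty$ for a.e. $t\in J$. If $p(\cdot,t)\ne0$ and its lowest homogeneous part has degree $j$, then by density $\int_{E\cap B_r}|p|^2dx\ge cr^{2j+n}$ for small $r$. This is impossible since $j<\tau+\kappa$. So $p=0$, and $\tau$ can be replaced with $\tau+\kappa$. By induction $\mathbf 1_Ju$ is flat for all $J\Subset I$, and Theorem \ref{main} applies.

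(ii) Write $u=\sum t^ju_j$ and $V=\sum t^jV_j$ for $|t|<t_0$. All norms on polynomials of degree at most $N$ are equivalent, so for $j\le N$ and small $r$
\[
r^j\|u_j\|_{L^2(B_r)}\le C_N\Big(\frac1r\int_{-r}^0\int_{B_r}|u|^2dxdt\Big)^{1/2}+C_Nr^{N+1}.
\]
By \eqref{van2} each $u_j$ is therefore flat. In $B_1$ we have $Au_j=-(j+1)u_{j+1}+\sum_{i\le j}V_iu_{j-i}$. So if $\sum t^j\|u_j\|_\tau$ converges for $0<t<t_0$, then by \eqref{ell} so does $\sum t^j\|u_j\|_{\tau+\kappa}$. Starting from $\tau=-n/2$ we find that $u$ is flat on $\Rn\times(-t_0/2,0)$. By Theorem \ref{main} it vanishes there.

(iii) For $s\ge1/4$ this follows from (ii) and the injectivity of $e^{-P}$. Let $s<1/4$. In the Fr\'echet space $\mathcal D=\bigcap_j\operatorname{Dom}(P^j)$ consider
\[
\mathcal F=\{v\in\mathcal D\mid P^jv\text{ is flat for all }j\}.
\]
Iterating \eqref{ell} gives $\|v\|_\tau\le C_\tau\sum_{j\le j(\tau)}\|P^jv\|$ for $v\in\mathcal F$ and $\tau\geq0$. Hence $\mathcal F$ is closed. As in (ii), all derivatives at $t=0$ of the analytic curve $t\mapsto u(\cdot,t)\in\mathcal D$ lie in $\mathcal F$. So the whole curve lies in $\mathcal F$.

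Any $\psi\in C_0^\infty(\R)$ is a uniform limit, on the spectrum of $P$, of polynomials in $e^{-\lambda}$. Therefore $v=\psi(P)u(\cdot,0)\in\mathcal F$. For some $\Lambda\ge1$ the functions $v_j=P^jv$ satisfy $\|v_j\|\le C\Lambda^j$, so
\[
S(\tau)=\sum_j(2\Lambda)^{-j}\|v_j\|_\tau<\infty\qquad\text{for all }\tau\ge0.
\]
In $B_1$ we have $Av_j=v_{j+1}+Vv_j$. Fix a nonzero $\theta\in C_0^\infty(\R)$. Applying Lemma \ref{loc} to $v_j$, and \eqref{c1} to $\theta(t)\eta v_j$, we get for large $\tau\in\frac12-s+\Z$
\[
\tau^s\|v_j\|_{\tau+\alpha}\le C\big(\|v_{j+1}\|_\tau+\|v_j\|_\tau\big)+C^\tau\Lambda^j.
\]
Summing over $j$, and using $S(\tau)\le S(\tau+\alpha)+C$, we obtain $\tau^sS(\tau+\alpha)\le CS(\tau+\alpha)+C^\tau$. Thus $\|v\|_{\tau+\alpha}\le C^\tau$ for all large such $\tau$, and $v=0$ by Lemmas \ref{zeros} and \ref{qa}. Since $\psi$ is arbitrary, $u(\cdot,0)=0$, and so $u_*=0$.
\end{proof}

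\end{document}
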